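\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\us}{\underline{s}}
\newcommand{\os}{\overline{s}}

\title[Parabolic problems with double phase flux]
{A short proof of existence and global regularity for parabolic problems
with double phase flux of variable growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Arora and Shmarev on the equation
\[
u_t-\dv\left((a(z)|\nabla u|^{p(z)-2}+b(z)|\nabla u|^{q(z)-2})\nabla u\right)=f
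\quad\text{in $Q_T=\Omega\times(0,T)$}
\]
with zero boundary values. Here $\Omega\subset\R^N$ is bounded, the functions
$a,b\geq 0$ and $p,q>\frac{2N}{N+2}$ are Lipschitz, and $a+b\geq\alpha>0$.
We obtain existence, uniqueness and stability of the strong solution, global
higher integrability of its gradient, and second-order regularity. The main
estimate follows from Gronwall's lemma and one application of the classical
Gagliardo--Nirenberg inequality to a regularization of the field
\[
\left(a|\nabla u|^{p-2}+b|\nabla u|^{q-2}\right)^{\frac12}\nabla u.
\]
The argument uses no interpolation with variable exponents and no boundary
integrals, and it has a single passage to the limit. It works for
$\partial\Omega\in C^{1,1}$ and $|p-q|\leq\frac{2}{N+2}$, equality included, and gives
$|\nabla u|^{\min\{p,q\}+r}\in L^1(Q_T)$ for all $0<r<\frac4N$.
\end{abstract}

\maketitle
\tableofcontents

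\section{Introduction}

Let $\Omega$ be a bounded domain in $\R^N$, $N\geq2$, let $0<T<\infty$, and write
$z=(x,t)$ for the points of $Q_T=\Omega\times(0,T)$. This note concerns the problem
\begin{equation}\label{eq:main}
\begin{cases}
u_t-\dv\left(\F(z,\nabla u)\nabla u\right)=f\quad\text{in $Q_T$},\\
u=0\ \text{on $\partial\Omega\times(0,T)$},\qquad u(\cdot,0)=u_0\ \text{in $\Omega$},
\end{cases}
\end{equation}
where
\[
\F(z,\xi)=a(z)|\xi|^{p(z)-2}+b(z)|\xi|^{q(z)-2}.
\]
Either coefficient may vanish, provided their sum does not, and the exponents are
not ordered. Operators of this kind originate in the work of Zhikov \cite{Zh}.
Their stationary regularity theory was developed by Marcellini \cite{Ma}, Colombo
and Mingione \cite{CoMi}, and many others. For local results on parabolic
equations with constant exponents see \cite{BDM,KKM,Oh}. Global second-order
estimates are proved in \cite{CM} for the evolution $p$-Laplace equation and in
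\cite{AS21} for the $p(z)$-Laplace equation.

Problem \eqref{eq:main} was solved by Arora and Shmarev \cite{AS} for Lipschitz
$a,b,p,q$ with $|p-q|<\frac{2}{N+2}$. They test Galerkin's equations for a
regularized flux $\F_\epsilon(z,\xi)\xi$ with $u$, $-\Delta u$ and $u_t$. The
derivatives of $a,b,p,q$ produce terms that grow faster than the energy. These are
absorbed by means of the inequality
\begin{equation}\label{eq:old}
\int_\Omega|\nabla u|^{\min\{p,q\}+r}\,dx\leq
\delta\int_\Omega\F_\epsilon(z,\nabla u)|D^2u|^2\,dx+C(\delta,r,\|u\|_{L^2(\Omega)}),
\qquad 0<r<\frac{4}{N+2}.
\end{equation}
Its proof covers $\Omega$ by sets on which the exponents are almost constant and
treats three families of remainders separately. Green's formula leaves a boundary
integral, which requires a weighted trace inequality. Finally, three limits are
taken: in the Galerkin dimension, along a sequence of smooth subdomains, and in
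$\epsilon$. The later papers \cite{AS25,AS26} admit rougher sources and
coefficients, which we do not consider. They rely on versions of \eqref{eq:old}
and, in addition, on the classical solvability of the regularized problems.

We keep the regularization, the basis and the three test functions of \cite{AS},
and replace the rest of the proof as follows.

\begin{itemize}
\item \emph{Inequality \eqref{eq:old} is not needed.} Put
$V=\F_\epsilon^{1/2}\nabla u$. Up to bounded terms, all the errors are dominated
by $|V|^2|\nabla u|^{4/(N+2)}$. The H\"older and Gagliardo--Nirenberg inequalities
with constant exponents give
\begin{equation}\label{eq:new}
\int_\Omega|V|^2|\nabla u|^{\frac{4}{N+2}}\,dx\leq
\delta\|V\|^2_{W^{1,2}(\Omega)}+C_\delta\|V\|_{L^2(\Omega)}^2\|\nabla u\|_{L^2(\Omega)}^2.
\end{equation}
The last term does not have to be absorbed. The factor $\|\nabla u\|^2_{L^2(\Omega)}$
is the quantity being estimated, and $\|V\|_{L^2(\Omega)}^2$ is integrable in time
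by the energy estimate. Thus Gronwall's lemma applies.

\item \emph{No boundary integral has to be estimated.} Both the gradient and the
flux are normal to $\partial\Omega$. For such fields an algebraic cancellation
bounds the defect in Green's formula directly by a volume integral of lower order.

\item \emph{One limit suffices.} Only two derivatives of the eigenfunctions are
used, so the domain need not be smoothed. We let $\epsilon\to0$ together with the
growth of the Galerkin dimension.
\end{itemize}

Several ingredients have well-known precedents. Using the dissipated energy as
the coefficient in Gronwall's lemma is the classical route to strong solutions
of the planar Navier--Stokes equations \cite{Te}; for power-law fluids see
\cite[Chapter 5]{MNRR}. The gain $4/N$ from Sobolev's inequality on time slices is
familiar in the local theory with constant exponents \cite{BDM}. Oh \cite{Oh}
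derives it from fields like $V$ when the modulating coefficient depends only on
$t$. Lemma \ref{le:green} is a substitute for Grisvard's identity
\cite[Theorem 3.1.1.1]{Gr}; related inequalities for fields with a prescribed
direction on the boundary are in \cite{CKR}. No result of \cite{AS,AS25,AS26} is
used in the proofs.

\section{Assumptions and results}

Throughout, $\partial\Omega\in C^{1,1}$, the functions $a,b,p,q$ are Lipschitz in
$\overline Q_T$ with constant $L$, and
\begin{equation}\label{eq:ass}
a,b\geq0,\qquad a+b\geq\alpha>0,\qquad p,q>\frac{2N}{N+2},\qquad
|p-q|\leq\gamma:=\frac{2}{N+2}\qquad\text{in $\overline Q_T$}.
\end{equation}
We set $\us=\min\{p,q\}$, $\os=\max\{p,q\}$, $s^-=\min_{\overline Q_T}\us$ and
$s^+=\max_{\overline Q_T}\os$. Note that $s^->1\geq2\gamma$.

\subsection{The function spaces}
The norms of $L^k(\Omega)$ and $W^{1,2}(\Omega)$ are written $\|\cdot\|_k$ and
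$\|\cdot\|_{1,2}$, and the norm of $L^2(Q_T)$ is $\|\cdot\|_{2,Q_T}$. For an exponent
$\sigma$ with values in a compact subset of $(1,\infty)$, the space
$L^{\sigma(\cdot)}$ consists of the measurable $v$ with $\int|v|^\sigma<\infty$.
With the Luxemburg norm it is reflexive, and its dual is $L^{\sigma'(\cdot)}$,
$\sigma'=\sigma/(\sigma-1)$. A sequence $v_n$ is bounded, or tends to zero, exactly
when the integrals $\int|v_n|^\sigma$ do; see \cite[Chapter 3]{DHHR}. Put
\[
\begin{split}
\mathbb V_t&=\{v\in L^2(\Omega)\cap W^{1,1}_0(\Omega):\ |\nabla v|\in L^{\os(\cdot,t)}(\Omega)\},\\
\mathbb W_{\os(\cdot)}(Q_T)&=\{v\in L^2(Q_T):\ v(t)\in\mathbb V_t\ \text{for a.e. $t$},\
|\nabla v|\in L^{\os(\cdot)}(Q_T)\}.
\end{split}
\]
For a Lipschitz exponent $\sigma$ in a bounded Lipschitz domain, $C_0^\infty(\Omega)$ is
dense in $W^{1,\sigma(\cdot)}(\Omega)\cap W_0^{1,1}(\Omega)$ \cite[Theorem 2.6]{FZ}.
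Applying this to the truncations of $v\in\mathbb V_t$, and using the embedding
$W_0^{1,s^-}(\Omega)\subset L^2(\Omega)$, we see that
\begin{equation}\label{eq:dense}
\text{$C_0^\infty(\Omega)$ is dense in $\mathbb V_t$ for the norm }
\|v\|_2+\|\nabla v\|_{L^{\os(\cdot,t)}(\Omega)}.
\end{equation}

The class of initial data is that of \cite{AS}. With $a,b,p,q,\us$ evaluated at
$(x,0)$, let
\[
\mathcal H(x,\tau)=\tau^{\max\{2,\us\}}+a\tau^{\max\{2,p\}}+b\tau^{\max\{2,q\}},\qquad
\|v\|_{\mathcal H}=\inf\Big\{\lambda>0:\int_\Omega\mathcal H(x,|v|/\lambda)\,dx\leq1\Big\}.
\]
The space $W_0^{1,\mathcal H}(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in the
norm $\|v\|_{1,\mathcal H}=\|v\|_{\mathcal H}+\|\nabla v\|_{\mathcal H}$. Since
$\alpha\tau^{\us}\leq a\tau^p+b\tau^q$ for $\tau\geq1$, we have
\begin{equation}\label{eq:H}
C^{-1}(1+\mathcal H(x,\tau))\leq1+\tau^2+a\tau^p+b\tau^q\leq C(1+\mathcal H(x,\tau)).
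\end{equation}
In particular $W_0^{1,\mathcal H}(\Omega)$ is continuously embedded in
$W_0^{1,2}(\Omega)$, and the number
\[
K=\|\nabla u_0\|_2^2+\int_\Omega\F((x,0),\nabla u_0)|\nabla u_0|^2\,dx
\]
is bounded in terms of $\|u_0\|_{1,\mathcal H}$.

\subsection{Main results}

\begin{definition}[{\cite[Definition 2.1]{AS}}]\label{def}
A \textbf{strong solution} of \eqref{eq:main} is a function $u$ such that
\begin{enumerate}
\item $u\in\mathbb W_{\os(\cdot)}(Q_T)$, $u_t\in L^2(Q_T)$, and
$|\nabla u|^{\max\{2,\us\}}\in L^\infty(0,T;L^1(\Omega))$;
\item for all $\phi\in\mathbb W_{\os(\cdot)}(Q_T)$
\begin{equation}\label{eq:def}
\int_{Q_T}\left(u_t\phi+\F(z,\nabla u)\nabla u\cdot\nabla\phi\right)dz=\int_{Q_T}f\phi\,dz;
\end{equation}
\item $\int_\Omega(u(t)-u_0)\psi\,dx\to0$ as $t\to0$, for all $\psi\in C_0^1(\Omega)$.
\end{enumerate}
\end{definition}

A constant is called \emph{structural} if it depends only on $N$, $\Omega$, $T$,
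$s^\pm$, $\alpha$, $L$, $\max a$ and $\max b$. It \emph{depends on the data} if it also
depends on upper bounds for $K$ and $\|f\|_{L^2(0,T;W_0^{1,2}(\Omega))}$. Any further
dependence is shown by a subscript.

\begin{theorem}[Existence and uniqueness]\label{th:1}
Assume \eqref{eq:ass}. If $f\in L^2(0,T;W_0^{1,2}(\Omega))$ and
$u_0\in W_0^{1,\mathcal H}(\Omega)$, then \eqref{eq:main} has exactly one strong
solution, and
\begin{equation}\label{eq:est}
\|u_t\|_{2,Q_T}^2+\esssup_{(0,T)}\int_\Omega
\left(|\nabla u|^2+\F(z,\nabla u)|\nabla u|^2\right)dx\leq C,
\end{equation}
where $C$ depends on the data.
\end{theorem}

\begin{theorem}[Dependence on the data]\label{th:2}
Let $u$ be the solution from Theorem \ref{th:1}. For all $\tau\in[0,T]$
\begin{equation}\label{eq:energy}
\frac12\|u(\tau)\|_2^2+\int_{Q_\tau}\F(z,\nabla u)|\nabla u|^2\,dz
=\frac12\|u_0\|_2^2+\int_{Q_\tau}fu\,dz.
\end{equation}
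If $v$ is a strong solution with data $v_0,g$ and $w=u-v$, then
\[
\sup_{(0,T)}\|w(t)\|_2^2+\int_{Q_T}\left(\F(z,\nabla w)|\nabla w|^2+|\nabla w|^{\us}\right)dz\to0
\quad\text{as}\quad\|u_0-v_0\|_2+\|f-g\|_{2,Q_T}\to0.
\]
\end{theorem}

\begin{theorem}[Global regularity]\label{th:3}
The solution from Theorem \ref{th:1} has the following properties, with bounds
that depend on the data and, in {\rm(i)}, on $r$.
\begin{itemize}
\item[(i)] $\F(z,\nabla u)|\nabla u|^{2+r}$ and $|\nabla u|^{\us+r}$ belong to
$L^1(Q_T)$ for every $r\in(0,\frac4N)$.
\item[(ii)] $\sqrt{\F(z,\nabla u)}\,\nabla u\in L^2(0,T;W^{1,2}(\Omega))^N$.
\item[(iii)] $D^2_{x_ix_j}u\in L^{\us(\cdot)}(\mathcal D)$ for all $i,j$, where
$\mathcal D=\{z\in Q_T:\os(z)<2\}$.
\end{itemize}
\end{theorem}

These statements contain Theorems 2.1--2.3 of \cite{AS}, where
$\partial\Omega\in C^2$, $|p-q|<\gamma$ and $r\leq\frac4{N+2}$.

Section \ref{sec:aux} contains pointwise inequalities for the flux. The key
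estimate, at a fixed time, is proved in Section \ref{sec:int}. The approximations
are defined in Section \ref{sec:gal} and estimated in Section \ref{sec:est}.
The theorems are proved in Section \ref{sec:lim}.

\section{Auxiliary propositions}\label{sec:aux}

In this section and the next, all constants are structural. For
$\epsilon\in[0,1]$ and $\xi\in\R^N$ let $\mu=(\epsilon^2+|\xi|^2)^{1/2}$, and define
the following functions of $(z,\xi)$:
\[
\F_\epsilon=a\mu^{p-2}+b\mu^{q-2},\qquad A_\epsilon=\F_\epsilon\,\xi,\qquad
V_\epsilon=\F_\epsilon^{1/2}\xi,\qquad E_\epsilon=a\mu^p+b\mu^q,\qquad
\Phi_\epsilon=\frac ap\mu^p+\frac bq\mu^q.
\]
With $A_0(z,0)=V_0(z,0)=0$, the last four are jointly continuous in
$(\epsilon,z,\xi)$. We have $D_\xi\Phi_\epsilon=A_\epsilon$ and
$E_0=|V_0|^2=\F(z,\xi)|\xi|^2$. Considering $|\xi|\leq\rho$ and $|\xi|>\rho$ separately,
we get from \eqref{eq:ass}
\begin{equation}\label{eq:lower}
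|\xi|^{\us}\leq\rho+\alpha^{-1}\rho^{-\gamma}E_0(z,\xi),\qquad0<\rho\leq1.
\end{equation}
For $\epsilon>0$, every error term will be measured by the function
\[
R_\epsilon=\kappa^2E_\epsilon=\kappa^2\mu^2\F_\epsilon,\qquad\text{where }
\kappa=\mu^\gamma+\mu^{-\gamma}\geq2.
\]

\begin{lemma}\label{le:struct}
Let $\epsilon\in(0,1]$ and $c_0=\min\{1,s^--1\}$. Then, wherever the derivatives exist,
\begin{gather}
(D_\xi A_\epsilon)\zeta\cdot\zeta\geq c_0\F_\epsilon|\zeta|^2\quad(\zeta\in\R^N),\qquad
\mu|D_\xi\F_\epsilon|\leq C\F_\epsilon,\label{eq:xi}\\
\mu^p+\mu^q+|\partial_t\Phi_\epsilon|\leq CR_\epsilon,\qquad
|\nabla_x\F_\epsilon|\leq C\kappa\F_\epsilon,\label{eq:z}\\
R_\epsilon\leq C\left(1+|V_\epsilon|^2|\xi|^{2\gamma}\right).\label{eq:R}
\end{gather}
\end{lemma}

\begin{proof}
Inequalities \eqref{eq:xi} follow from $|\xi|\leq\mu$ and the formulas
\[
D_\xi\F_\epsilon=\left((p-2)a\mu^{p-2}+(q-2)b\mu^{q-2}\right)\frac{\xi}{\mu^2},\qquad
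(D_\xi A_\epsilon)\zeta\cdot\zeta=\F_\epsilon|\zeta|^2+(D_\xi\F_\epsilon\cdot\zeta)(\xi\cdot\zeta).
\]
The condition $|p-q|\leq\gamma$ gives $\mu^{p-q}\leq\kappa$. Hence
$\alpha\mu^p\leq a\mu^p+b\mu^q\mu^{p-q}\leq\kappa E_\epsilon$, and likewise
$\alpha\mu^q\leq\kappa E_\epsilon$. Since also $\gamma|\ln\mu|\leq\kappa$,
\[
\mu^2|\nabla_x\F_\epsilon|+|\partial_t\Phi_\epsilon|
\leq C\left(\mu^p+\mu^q+E_\epsilon|\ln\mu|\right)\leq C\kappa E_\epsilon.
\]
This proves \eqref{eq:z}. If $|\xi|\leq1$, then $\mu\leq\sqrt2$, and $R_\epsilon\leq C$
because $p,q>2\gamma$. If $|\xi|>1$, then $1<\mu\leq\sqrt2|\xi|$, so that
$E_\epsilon\leq2|V_\epsilon|^2$ and $\kappa\leq C|\xi|^\gamma$. This proves \eqref{eq:R}.
\end{proof}

The next form of monotonicity covers the singular and degenerate cases at once.

\begin{lemma}\label{le:mon}
Let $\epsilon\in[0,1]$, $\xi,\eta\in\R^N$ and
$M_\epsilon(z,\xi,\eta)=(A_\epsilon(z,\xi)-A_\epsilon(z,\eta))\cdot(\xi-\eta)$.
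Then $M_\epsilon\geq0$, and for every $\delta>0$
\[
E_0(z,\xi-\eta)\leq\delta\left(E_\epsilon(z,\xi)+E_\epsilon(z,\eta)\right)
+C_\delta M_\epsilon(z,\xi,\eta).
\]
\end{lemma}

\begin{proof}
For $\sigma\in[s^-,s^+]$ and $X,Y\in\R^{N+1}$ put
$m=(|X|^{\sigma-2}X-|Y|^{\sigma-2}Y)\cdot(X-Y)$. This function of $(\sigma,X,Y)$ is
continuous, and it is positive for $X\neq Y$ because $|X|^\sigma$ is strictly
convex. Therefore $|X-Y|^\sigma/m$ is bounded on the compact set where
$|X|^\sigma+|Y|^\sigma=1$ and $|X-Y|^\sigma\geq\delta$. By homogeneity,
\[
|X-Y|^\sigma\leq\delta(|X|^\sigma+|Y|^\sigma)+C_\delta m\qquad\text{for all $X,Y$}.
\]
Take $X=(\epsilon,\xi)$, $Y=(\epsilon,\eta)$, and add the inequalities for
$\sigma=p(z)$ and $\sigma=q(z)$ with the weights $a(z)$ and $b(z)$.
\end{proof}

\section{Interpolation and the second-order inequality}\label{sec:int}

\subsection{Interpolation with constant exponents}
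We use the Gagliardo--Nirenberg inequality \cite{Ni} in the form
\[
\|V\|_k\leq C_k\|V\|_{1,2}^\theta\|V\|_2^{1-\theta},\qquad
2<k<\infty,\quad\theta=N\Big(\frac12-\frac1k\Big)<1.
\]
For $0<r<\frac4N$ take $k=\frac4{2-r}$, so that $\theta=\frac{Nr}4$. By H\"older's
inequality, for all $V\in W^{1,2}(\Omega)^N$ and $h\in L^2(\Omega)^N$
\begin{equation}\label{eq:GN}
\int_\Omega|V|^2|h|^r\,dx\leq\|V\|_k^2\|h\|_2^r
\leq C_r\|V\|_{1,2}^{\frac{Nr}2}\|V\|_2^{2-\frac{Nr}2}\|h\|_2^r.
\end{equation}
Since $N\gamma=2-2\gamma$, for $r=2\gamma$ the right-hand side equals
$C(\|V\|_{1,2}^2)^{1-\gamma}(\|V\|_2^2\|h\|_2^2)^\gamma$. Young's inequality then gives
\begin{equation}\label{eq:GN2}
\int_\Omega|V|^2|h|^{2\gamma}\,dx\leq\delta\|V\|_{1,2}^2+C_\delta\|V\|_2^2\|h\|_2^2
\qquad\text{for every $\delta>0$},
\end{equation}
which is \eqref{eq:new}.

\subsection{Green's formula for normal fields}

\begin{lemma}\label{le:green}
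Let $X,Y\in(W^{1,2}(\Omega)\cap C(\overline\Omega))^N$ be parallel to the normal at
every point of $\partial\Omega$. Then
\[
B(X,Y):=\int_\Omega\Big(\dv X\,\dv Y-\sum_{i,j}D_jX_i\,D_iY_j\Big)dx
\]
satisfies
\[
|B(X,Y)|\leq C\int_\Omega\left(|X||DY|+|Y||DX|+|X||Y|\right)dx.
\]
\end{lemma}

\begin{proof}
The bilinear form $B$ is symmetric and continuous on $W^{1,2}(\Omega)^N$. If
$Z\in C_0^\infty(\Omega)^N$, integration by parts shows that the two terms of
$B(Z,Y)$ both equal $-\int_\Omega Y\cdot\nabla\dv Z\,dx$ and cancel. Hence $B$
vanishes whenever one of its arguments lies in $W_0^{1,2}(\Omega)^N$.

Extend the unit normal to a Lipschitz field $\nu$ on $\overline\Omega$, and put
$\varphi=X\cdot\nu$, $\psi=Y\cdot\nu$. The fields $X-\varphi\nu$ and $Y-\psi\nu$ vanish on
$\partial\Omega$, so they belong to $W_0^{1,2}(\Omega)^N$. Thus
$B(X,Y)=B(\varphi\nu,\psi\nu)$. In the integrand of $B(\varphi\nu,\psi\nu)$, the terms
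in which both $\varphi$ and $\psi$ are differentiated add up to
\[
(\nu\cdot\nabla\varphi)(\nu\cdot\nabla\psi)-\sum_{i,j}\nu_iD_j\varphi\;\nu_jD_i\psi=0.
\]
The other terms are bounded by
$C(|\varphi||\nabla\psi|+|\psi||\nabla\varphi|+|\varphi||\psi|)$. It remains to use
$|\varphi|\leq C|X|$, $|\nabla\varphi|\leq C(|DX|+|X|)$, and the same bounds for $\psi$ and $Y$.
\end{proof}

\subsection{The second-order inequality}

\begin{proposition}\label{pro:key}
Let $\epsilon\in(0,1]$, $t\in[0,T]$, and let
$v\in C^1(\overline\Omega)\cap W^{2,2}(\Omega)$ vanish on $\partial\Omega$. Denote by
$F,A,V,R$ the functions $\F_\epsilon,A_\epsilon,V_\epsilon,R_\epsilon$ evaluated at
$((x,t),\nabla v(x))$. Then $A,V\in W^{1,2}(\Omega)^N$ and, for some $c>0$,
\[
c\Big(\|V\|_{1,2}^2+\int_\Omega F|D^2v|^2\,dx\Big)
\leq\int_\Omega\dv A\;\Delta v\,dx+C\left(1+\|V\|_2^2\|\nabla v\|_2^2\right).
\]
\end{proposition}

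\begin{proof}
The map $x\mapsto(a,b,p,q,\nabla v)$ belongs to $W^{1,2}(\Omega)\cap C(\overline\Omega)$.
Since $\epsilon>0$ and $a+b\geq\alpha$, the fields $A$ and $V$ are compositions of
this map with functions that are smooth near its compact range. Hence they are
of the same class, and the chain rule applies. Put $S=F|D^2v|^2$, and recall that
$R=F\kappa^2\mu^2$. By \eqref{eq:xi} and \eqref{eq:z},
\begin{equation}\label{eq:DV}
|DA|\leq CF\left(|D^2v|+\kappa\mu\right),\qquad|V|^2+|DV|^2\leq C(S+R),
\end{equation}
and
\[
\sum_{i,j}D_jA_i\,D^2_{ij}v
=\sum_j(D_\xi A_\epsilon)\nabla D_jv\cdot\nabla D_jv
+\sum_{i,j}(\partial_{x_j}\F_\epsilon)D_iv\,D^2_{ij}v\geq c_0S-C\sqrt{SR}.
\]
As $v=0$ on $\partial\Omega$, both $\nabla v$ and $A=F\nabla v$ are normal there.
Lemma \ref{le:green} and \eqref{eq:DV} give
$|B(A,\nabla v)|\leq C\int_\Omega(\sqrt{SR}+R)\,dx$. By Young's inequality and
\eqref{eq:DV},
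\[
\int_\Omega\dv A\;\Delta v\,dx\geq\frac{c_0}2\int_\Omega S\,dx-C\int_\Omega R\,dx
\geq2c\Big(\|V\|_{1,2}^2+\int_\Omega S\,dx\Big)-C'\int_\Omega R\,dx.
\]
Finally, \eqref{eq:R} and \eqref{eq:GN2}, with $h=\nabla v$ and $\delta$ small, yield
\[
C'\int_\Omega R\,dx\leq c\|V\|_{1,2}^2+C\left(1+\|V\|_2^2\|\nabla v\|_2^2\right).\qedhere
\]
\end{proof}

\section{Approximation of the problem}\label{sec:gal}

\subsection{The basis}
Let $\{\phi_i\}$ be an orthonormal basis of $L^2(\Omega)$ with
$\phi_i\in W_0^{1,2}(\Omega)$ and $-\Delta\phi_i=\lambda_i\phi_i$. Let $\Pi_m$ be the
orthogonal projection onto $\mathcal P_m=\operatorname{span}\{\phi_1,\dots,\phi_m\}$.

\begin{lemma}\label{le:basis}
Each $\phi_i$ belongs to $C^1(\overline\Omega)\cap W^{2,2}(\Omega)$ and vanishes on
$\partial\Omega$. If $\psi\in C_0^\infty(\Omega)$, then $\Pi_m\psi\to\psi$ in
$C^1(\overline\Omega)$.
\end{lemma}

\begin{proof}
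In a bounded $C^{1,1}$ domain the inverse $G$ of the Dirichlet operator $-\Delta$ is
bounded from $L^k(\Omega)$ to $W^{2,k}(\Omega)\cap W_0^{1,k}(\Omega)$ for $1<k<\infty$
\cite[Theorem 9.15 and Lemma 9.17]{GT}. By repeated use of Sobolev's embedding,
some power $G^j$ is bounded from $L^2(\Omega)$ to
$W^{2,k}(\Omega)\cap W_0^{1,k}(\Omega)\subset C^1(\overline\Omega)$ with $k>N$. The first
claim follows from $\phi_i=\lambda_i^jG^j\phi_i$. For the second, put
$g=(-\Delta)^j\psi$, so that $\psi=G^jg$. As $G$ commutes with $\Pi_m$, we get
$\Pi_m\psi=G^j\Pi_mg\to G^jg$ in $C^1(\overline\Omega)$.
\end{proof}

\subsection{Galerkin's method}
Put $\epsilon_n=1/n$. By Lemma \ref{le:basis} and the definition of
$W_0^{1,\mathcal H}(\Omega)$, there are integers $m_1<m_2<\dots$ and functions
$u_{0n}\in\mathcal P_{m_n}$ with $\|u_{0n}-u_0\|_{1,\mathcal H}\leq1/n$. Then
$u_{0n}\to u_0$ in $L^2(\Omega)$ and
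$\int_\Omega\mathcal H(x,|\nabla(u_{0n}-u_0)|)\,dx\leq1$. By \eqref{eq:H},
\begin{equation}\label{eq:init}
\|\nabla u_{0n}\|_2^2+\int_\Omega E_{\epsilon_n}((x,0),\nabla u_{0n})\,dx\leq C(1+K).
\end{equation}
We look for $u_n(t)\in\mathcal P_{m_n}$ such that $u_n(0)=u_{0n}$ and, for a.e. $t$,
\begin{equation}\label{eq:gal}
\int_\Omega\left(\partial_tu_n\,\psi+A_{\epsilon_n}(z,\nabla u_n)\cdot\nabla\psi\right)dx
=\int_\Omega f\psi\,dx\qquad\text{for all }\psi\in\mathcal P_{m_n}.
\end{equation}
This is a system of ordinary differential equations whose right-hand side is a
continuous function plus an $L^2$ function of $t$. It has a local solution by
Carath\'eodory's theorem. Estimate \eqref{eq:e1} below holds on every interval of
existence, so the solution extends to $u_n\in W^{1,2}(0,T;\mathcal P_{m_n})$.

From now on $\mu_n,\F_n,A_n,V_n,E_n,\Phi_n,R_n$ denote the functions of
Section \ref{sec:aux} with $\epsilon=\epsilon_n$ and $\xi=\nabla u_n(z)$, $n\geq1$.

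\section{A priori estimates}\label{sec:est}

The constants in this section depend on the data but not on $n$.

\begin{lemma}\label{le:space}
The approximations satisfy
\begin{gather}
\sup_{(0,T)}\|u_n\|_2^2+\int_0^T\|V_n\|_2^2\,dt\leq C,\label{eq:e1}\\
\sup_{(0,T)}\|\nabla u_n\|_2^2+\int_0^T\|V_n\|_{1,2}^2\,dt
+\int_{Q_T}\F_n|D^2u_n|^2\,dz\leq C,\label{eq:e2}\\
\int_{Q_T}|V_n|^2|\nabla u_n|^r\,dz\leq C_r\quad\Big(0<r<\frac4N\Big),\qquad
\int_{Q_T}\left(R_n+\mu_n^{\os}\right)dz\leq C.\label{eq:e3}
\end{gather}
\end{lemma}

\begin{proof}
The choice $\psi=u_n$ in \eqref{eq:gal} gives
$\frac{d}{dt}\|u_n\|_2^2+2\|V_n\|_2^2\leq\|f\|_2^2+\|u_n\|_2^2$, and \eqref{eq:e1} follows.

Next take $\psi=-\Delta u_n$, which belongs to $\mathcal P_{m_n}$. Since
$\partial_tu_n$, $\Delta u_n$ and $f$ lie in $W_0^{1,2}(\Omega)$ for a.e. $t$,
integration by parts gives
\[
\frac12\frac d{dt}\|\nabla u_n\|_2^2+\int_\Omega\dv A_n\;\Delta u_n\,dx
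=\int_\Omega\nabla f\cdot\nabla u_n\,dx.
\]
By Proposition \ref{pro:key}, the function $y(t)=\|\nabla u_n(t)\|_2^2$ satisfies
\[
y'+2c\Big(\|V_n\|_{1,2}^2+\int_\Omega\F_n|D^2u_n|^2\,dx\Big)
\leq C+\|\nabla f\|_2^2+\left(1+C\|V_n\|_2^2\right)y.
\]
The coefficient of $y$ is bounded in $L^1(0,T)$ by \eqref{eq:e1}, and $y(0)$ is
bounded by \eqref{eq:init}. Gronwall's lemma gives \eqref{eq:e2}.

By \eqref{eq:GN} and \eqref{eq:e2},
\[
\int_{Q_T}|V_n|^2|\nabla u_n|^r\,dz
\leq C_r\sup_{(0,T)}\|\nabla u_n\|_2^r\int_0^T\|V_n\|_{1,2}^2\,dt\leq C_r.
\]
The case $r=2\gamma$, together with \eqref{eq:R} and \eqref{eq:z}, gives the second
estimate in \eqref{eq:e3}.
\end{proof}

\begin{lemma}\label{le:time}
The approximations satisfy
\begin{equation}\label{eq:e4}
\|\partial_tu_n\|_{2,Q_T}^2+\sup_{(0,T)}\int_\Omega E_n\,dx\leq C.
\end{equation}
\end{lemma}

\begin{proof}
Take $\psi=\partial_tu_n$ in \eqref{eq:gal}. Using $D_\xi\Phi_\epsilon=A_\epsilon$ and
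\eqref{eq:z}, we obtain
\[
\begin{split}
\|\partial_tu_n\|_2^2+\frac d{dt}\int_\Omega\Phi_n\,dx
&=\int_\Omega\left(f\,\partial_tu_n+(\partial_t\Phi_{\epsilon_n})(z,\nabla u_n)\right)dx\\
&\leq\frac12\|\partial_tu_n\|_2^2+\frac12\|f\|_2^2+C\int_\Omega R_n\,dx.
\end{split}
\]
Integrate in $t$ and use \eqref{eq:init}, \eqref{eq:e3} and $E_n/s^+\leq\Phi_n\leq E_n$.
\end{proof}

\section{The degenerate problem}\label{sec:lim}

\subsection{Existence and uniqueness: proof of Theorem \ref{th:1}}\label{sub:ex}
\mbox{}\par
\textbf{Step 1: weak limits.}
We have $|A_\epsilon|\leq a\mu^{p-1}+b\mu^{q-1}$, and therefore
\begin{equation}\label{eq:growth}
|A_\epsilon|^{\os'}+E_\epsilon\leq C(1+|\xi|^{\os}),\qquad\epsilon\in[0,1].
\end{equation}
By \eqref{eq:e2} and \eqref{eq:e4}, the sequence $u_n$ is bounded in
$L^\infty(0,T;W_0^{1,2}(\Omega))\cap W^{1,2}(0,T;L^2(\Omega))$. By the theorems of
Rellich and Arzel\`a--Ascoli it is precompact in $C([0,T];L^2(\Omega))$. In view of
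\eqref{eq:e3} and \eqref{eq:growth}, along a subsequence
\[
\begin{aligned}
&u_n\to u\ \text{in }C([0,T];L^2(\Omega)),\qquad&&\partial_tu_n\rightharpoonup u_t\ \text{in }L^2(Q_T),\\
&\nabla u_n\rightharpoonup\nabla u\ \text{in }L^{\os(\cdot)}(Q_T)^N,&&
A_n\rightharpoonup\chi\ \text{in }L^{\os'(\cdot)}(Q_T)^N.
\end{aligned}
\]
Here $u\in L^\infty(0,T;W_0^{1,2}(\Omega))\cap\mathbb W_{\os(\cdot)}(Q_T)$ and $u(0)=u_0$.

Take $\psi=\phi_i$ in \eqref{eq:gal}, multiply by a bounded function of $t$,
integrate, and let $n\to\infty$. It follows that for a.e. $t$ the identity
\[
\int_\Omega\left((u_t-f)\psi+\chi\cdot\nabla\psi\right)dx=0
\]
holds for all $\psi=\phi_i$. For a.e. $t$ we also have $(u_t-f)(t)\in L^2(\Omega)$ and
$|\chi(t)|\in L^{\os'(\cdot,t)}(\Omega)$. The identity then extends to
$\psi\in C_0^\infty(\Omega)$ by Lemma \ref{le:basis}, and to $\psi\in\mathbb V_t$ by
\eqref{eq:dense}. Choosing $\psi=\phi(t)$ and integrating, we get
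\begin{equation}\label{eq:chi}
\int_{Q_T}\left((u_t-f)\phi+\chi\cdot\nabla\phi\right)dz=0
\qquad\text{for all }\phi\in\mathbb W_{\os(\cdot)}(Q_T).
\end{equation}

\textbf{Step 2: convergence of the gradients.}
This is the usual monotonicity argument. By \eqref{eq:gal} with $\psi=u_n$ and
\eqref{eq:chi} with $\phi=u$,
\[
\int_{Q_T}A_n\cdot\nabla u_n\,dz=\int_{Q_T}(f-\partial_tu_n)u_n\,dz
\to\int_{Q_T}(f-u_t)u\,dz=\int_{Q_T}\chi\cdot\nabla u\,dz.
\]
Hence $\int_{Q_T}A_n\cdot\nabla(u_n-u)\,dz\to0$. By \eqref{eq:growth} and dominated
convergence, $A_{\epsilon_n}(z,\nabla u)\to A_0(z,\nabla u)$ strongly in
$L^{\os'(\cdot)}(Q_T)^N$, so
$\int_{Q_T}A_{\epsilon_n}(z,\nabla u)\cdot\nabla(u_n-u)\,dz\to0$ as well. Subtracting,
we find that $\int_{Q_T}M_{\epsilon_n}(z,\nabla u_n,\nabla u)\,dz\to0$. Now
Lemma \ref{le:mon}, \eqref{eq:growth} and \eqref{eq:e3} give
\[
\limsup_{n\to\infty}\int_{Q_T}E_0(z,\nabla(u_n-u))\,dz\leq C\delta
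\qquad\text{for every $\delta>0$}.
\]
Thus these integrals tend to zero. By \eqref{eq:lower}, along a further subsequence
\begin{equation}\label{eq:ae}
\nabla u_n\to\nabla u\quad\text{a.e. in $Q_T$}.
\end{equation}

Weak and pointwise limits coincide, so $\chi=A_0(z,\nabla u)$ and \eqref{eq:chi}
becomes \eqref{eq:def}. Estimate \eqref{eq:est} follows from \eqref{eq:e2} and
\eqref{eq:e4}, by weak lower semicontinuity for $u_t$ and by Fatou's lemma on
almost every time slice for the other terms. Together with \eqref{eq:lower} it
gives $|\nabla u|^{\max\{2,\us\}}\in L^\infty(0,T;L^1(\Omega))$. Hence $u$ is a strong
solution.

\textbf{Step 3: uniqueness.}
Let $u,v$ be any strong solutions, with data $u_0,f$ and $v_0,g$, and put $w=u-v$.
Both belong to $W^{1,2}(0,T;L^2(\Omega))\subset C([0,T];L^2(\Omega))$, so
Definition \ref{def}(3) gives $w(0)=u_0-v_0$. The product of $w$ and the indicator
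of $\{t<\tau\}$ is admissible in \eqref{eq:def}. Subtracting the two identities,
we obtain
\begin{equation}\label{eq:diff}
\frac12\|w(\tau)\|_2^2+\int_{Q_\tau}M_0(z,\nabla u,\nabla v)\,dz
=\frac12\|u_0-v_0\|_2^2+\int_{Q_\tau}(f-g)w\,dz.
\end{equation}
Since $M_0\geq0$, Gronwall's lemma gives
\begin{equation}\label{eq:stab}
\sup_{(0,T)}\|w\|_2^2+\int_{Q_T}M_0(z,\nabla u,\nabla v)\,dz\leq Cd^2,
\qquad d=\|u_0-v_0\|_2+\|f-g\|_{2,Q_T},
\end{equation}
where $C$ depends only on $T$. For $d=0$ this is uniqueness.\qed

\subsection{Dependence on the data: proof of Theorem \ref{th:2}}
The zero function solves the problem with zero data, and \eqref{eq:diff} with
$v=0$ is \eqref{eq:energy}. Let $d_0=\|u_0\|_2+\|f\|_{2,Q_T}$. Comparing each of
$u,v$ with zero in \eqref{eq:stab}, we get
\[
\int_{Q_T}\left(E_0(z,\nabla u)+E_0(z,\nabla v)\right)dz\leq C(d_0+d)^2.
\]
By Lemma \ref{le:mon} and \eqref{eq:stab},
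\[
\sup_{(0,T)}\|w\|_2^2+\int_{Q_T}E_0(z,\nabla w)\,dz\leq C\delta(d_0+d)^2+C_\delta d^2
\]
for every $\delta>0$, with structural constants. So the left-hand side tends to
zero as $d\to0$. Since $\rho$ in \eqref{eq:lower} is arbitrary,
$\int_{Q_T}|\nabla w|^{\us}\,dz\to0$ too.\qed

\subsection{Global regularity: proof of Theorem \ref{th:3}}
By \eqref{eq:ae}, $V_n\to V_0(z,\nabla u)=\sqrt{\F(z,\nabla u)}\,\nabla u$ a.e. in $Q_T$.
Assertion (i) follows from \eqref{eq:e3}, Fatou's lemma, and the inequality
$|\xi|^{\us+r}\leq1+\alpha^{-1}E_0(z,\xi)|\xi|^r$. By \eqref{eq:e2}, the sequence $V_n$
is bounded in $L^2(0,T;W^{1,2}(\Omega))^N$, so it converges weakly in this space to
its pointwise limit. This proves (ii).

To prove (iii), put $\omega=1+\mu_n$. In $\mathcal D$ we have $\us\leq p,q<2$, whence
$\F_n\geq\alpha\omega^{\us-2}$. Considering $|D^2u_n|\leq\omega$ and $|D^2u_n|>\omega$
separately, we find
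\[
|D^2u_n|^{\us}\leq\omega^{\us}+\omega^{\us-2}|D^2u_n|^2
\leq(2+|\nabla u_n|)^2+\alpha^{-1}\F_n|D^2u_n|^2\qquad\text{in $\mathcal D$}.
\]
By \eqref{eq:e2}, the sequence $D^2_{x_ix_j}u_n$ is bounded in the reflexive space
$L^{\us(\cdot)}(\mathcal D)$. It converges to $D^2_{x_ix_j}u$ in the sense of
distributions on the open set $\mathcal D$, and (iii) follows.\qed

\end{document}
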